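\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\aleq}{\lesssim}

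\begin{document}

\title{\bf On the threshold of Rayleigh--B\'enard convection\\ in rapidly rotating containers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that convection in a rapidly rotating container with an insulating side wall is governed by that wall. For every smooth cross section and every Prandtl number, the rest state loses linear stability at a Rayleigh number $\Ra$ of order $\ep^{-1}$, where $\ep$ is the Ekman number. For wide circular cylinders we obtain the constant $\pi^2\sqrt{6\sqrt3}$ predicted by Herrmann and Busse. Up to a factor $|\log\ep|^3$, the same law holds for the threshold of \emph{global} stability in the class of all weak solutions of the three--dimensional Boussinesq system. If the Prandtl number is large compared with $|\log\ep|^3$, this factor disappears. Then, for $\Ra=O(\ep^{-1})$, the heat flux of every weak solution is asymptotically an explicit quadratic form of the wall temperature, and $\Nus-1\aleq\ep\Ra$.
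\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Rotation inhibits thermal convection. According to the linear theory of Chandrasekhar \cite{Chan}, the critical Rayleigh number of an unbounded layer grows like $\ep^{-4/3}$ as the Ekman number $\ep$ tends to zero. In a real container, Rossby \cite{Ros} observed convection far below this value. The discrepancy was later attributed to \emph{wall modes}, waves that travel along the side wall against the sense of rotation, see Zhong et al.\ \cite{ZES} and Goldstein et al.\ \cite{Gold}. By formal asymptotics near a flat insulating wall, Herrmann and Busse \cite{HB} found the onset law $\Ra\approx31.8\,\ep^{-1}$; see also Kuo and Cross \cite{KC}. Simulations indicate that wall modes survive drastic changes in the shape of the container (Favier and Knobloch \cite{FK}) and carry a substantial part of the heat (Ecke et al.\ \cite{EZS}). A nonlinear reduced model was derived formally by Vasil et al.\ \cite{Vas}. We refer to Ecke and Shishkina \cite{ES} for a survey. We are not aware of a rigorous justification of these predictions.

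Linear theory does not exclude convection of finite amplitude at smaller Rayleigh numbers, cf.\ Veronis \cite{Ver}. The obstacle to a nonlinear theory is that the Coriolis force does no work. The classical energy criterion \cite{Jos} and the bound $\Nus\aleq\Ra^{1/2}$ on the Nusselt number \cite{DC} are therefore blind to rotation. The stability theorems of Galdi and Straughan \cite{GS} do see it, but require small data. Bounds on the heat flux that improve with rotation are known for horizontally periodic layers at infinite or large Prandtl number, see Constantin et al.\ \cite{CHP}, Grooms and Whitehead \cite{GW}, and Tilgner \cite{Til}. For a cylinder, Fanelli and Feireisl \cite{FF} recently proved that well prepared solutions of the rotating Navier--Stokes--Fourier system converge to a purely horizontal flow. In their scaling the Rayleigh number stays bounded while $\ep\to0$.

The goal of this work is to determine how strongly the fluid must be heated before this vertical rigidity breaks down, and what happens then. We do so for the Oberbeck--Boussinesq (OB) system, with no restriction on the size of the data. The mechanism is as follows.
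\begin{itemize}
\item The absolute vortex lines are almost vertical and almost frozen in the fluid. As they end on the horizontal plates, a particle can hardly change its height.
\item This remains true on average for weak solutions. Up to logarithms, inertia produces a vertical drift of at most $\ep$ times the enstrophy.
\item The constraint fails in a viscous layer of thickness $\ep^{1/3}$ at the side wall. This layer extracts enough energy from the temperature field precisely when $\Ra\sim\ep^{-1}$.
\end{itemize}
The first point is Constantin's Lagrangian form of the Taylor--Proudman theorem \cite{Con}, proved there in terms of the maximum of the vorticity. The second is our main technical contribution.

\subsection{Problem formulation}

\subsubsection{Physical domain}

The fluid occupies the container
\[
\Omega=D\times(0,1),\qquad\text{with side wall}\quad\Gamma=\partial D\times(0,1),
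\]
where $D\subset\R^2$ is any bounded domain of class $C^\infty$. We write $x=(x_h,z)$. On $\partial D$, $n$ is the outer normal and $s$ is the arc length, oriented so that $D$ lies on the left. The disc of radius $\rho$ is denoted by $B(\rho)$.

\subsubsection{Primitive Oberbeck--Boussinesq system}

Let $u=(u_h,w)$ be the velocity and $\vartheta=1-z+\theta$ the temperature. Let $\sigma$ be the Prandtl number, and set
\[
R=\ep\,\Ra,\qquad r=\ep^{1/3},\qquad L=|\log\ep|.
\]
In the rotating frame, and in viscous time units, the equations read
\begin{align}
\ep\big(\partial_tu+\Div(u\otimes u)\big)+e_3\times u+\nabla p&=\ep\Delta u+\frac R\sigma\,\theta e_3,\qquad\Div u=0,\label{mom}\\
\partial_t\theta+\Div(\theta u)&=\frac1\sigma\Delta\theta+w.\label{heat}
\end{align}
As in \cite{HB,Vas}, centrifugal buoyancy is neglected, so the rest state $(u,\theta)=0$ is a solution.

\subsection{Singular limit}

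We let $\ep\to0$ with $R$ of order one. Expand $\theta=\sum_m\theta_m(x_h)\sqrt2\sin mz$, where $m=\pi,2\pi,\dots$. The effect of the wall layer will be described by the sesquilinear form
\begin{equation}\label{form}
\fa(\theta,\psi)=\sum_m\frac1m\int_{\partial D}(K_m\theta_m)\,\overline{\psi_m}\D s,\qquad K_m=\partial_s(\partial_s+m)^{-1}.
\end{equation}
On each component of $\partial D$, $K_m$ is the Fourier multiplier $ik/(ik+m)$. Hence
\begin{equation}\label{formb}
|\fa(\theta,\psi)|\le\pi^{-1}\|\theta\|_{L^2(\Gamma)}\|\psi\|_{L^2(\Gamma)}.
\end{equation}
The associated \emph{target problem} is the eigenvalue problem
\begin{equation}\label{target}
\lambda\theta_m=(\Delta_h-m^2)\theta_m\ \text{ in }D,\qquad\partial_n\theta_m=\frac RmK_m\theta_m\ \text{ on }\partial D,\qquad m=\pi,2\pi,\dots
\end{equation}
This is the wall mode problem of the formal theories \cite{HB,Vas}.

The paper is organized as follows. Section \ref{s:OB} introduces weak solutions and the stability thresholds. The results are stated in Section \ref{s:main}. In Section \ref{s:bounds} we prove a nonlinear Taylor--Proudman inequality and deduce bounds uniform in $\ep$. The limit $\ep\to0$ is performed in Section \ref{s:limit}.

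\section{Mathematics of the Oberbeck--Boussinesq system}\label{s:OB}

\subsection{Boundary conditions}

As in \cite{FF}, the velocity obeys the no--slip condition on the side wall and the complete slip condition on the plates. The plates are isothermal and the side wall is insulating:
\begin{equation}\label{bc}
u=0,\ \ \partial_n\theta=0\ \text{ on }\Gamma;\qquad w=0,\ \ \partial_zu_h=0,\ \ \theta=0\ \text{ for }z=0,1.
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$. The spaces
\begin{align*}
H&=\{\psi\in W^{1,2}(\Omega):\psi|_{z=0,1}=0\},\\
\cV&=\{u\in W^{1,2}(\Omega)^3:\Div u=0,\ u|_\Gamma=0,\ w|_{z=0,1}=0\}
\end{align*}
are normed by $\|\nabla\cdot\|$, and are complexified in spectral questions.

\subsection{Weak formulation}

\begin{Definition}[\bf Weak solution]
Let $u_0$ lie in the $L^2$ closure of $\cV$, and let $\theta_0\in L^\infty(\Omega)$. A pair $(u,\theta)$ with these initial values is a \emph{weak solution} of \eqref{mom}, \eqref{heat}, \eqref{bc} if the following holds.
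\begin{itemize}
\item For all $T>0$, $(u,\theta)\in C_{\rm weak}([0,T];L^2)\cap L^2(0,T;\cV\times H)$ and $\theta\in L^\infty((0,T)\times\Omega)$.
\item For all $U\in\cV$ and $\psi\in H$, in the sense of distributions in time,
\begin{align*}
\ep\tfrac{\rm d}{{\rm d}t}(u,U)-\ep(u\otimes u,\nabla U)+(e_3\times u,U)+\ep(\nabla u,\nabla U)&=\tfrac R\sigma(\theta,U_3),\\
\tfrac{\rm d}{{\rm d}t}(\theta,\psi)-(\theta u,\nabla\psi)+\tfrac1\sigma(\nabla\theta,\nabla\psi)&=(w,\psi).
\end{align*}
\item In the sense of distributions on $[0,\infty)$, with initial value $\|u_0\|^2$,
\begin{equation}\label{en1}
\tfrac\ep2\tfrac{\rm d}{{\rm d}t}\|u\|^2+\ep\|\nabla u\|^2\le\tfrac R\sigma(w,\theta).
\end{equation}
\end{itemize}
\end{Definition}

Such solutions exist globally by the Leray--Hopf construction. Since $\theta u$ is square integrable, $\theta$ is an admissible test function, and
\begin{equation}\label{en2}
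\tfrac12\tfrac{\rm d}{{\rm d}t}\|\theta\|^2+\tfrac1\sigma\|\nabla\theta\|^2=(w,\theta).
\end{equation}
We may also test with powers of $(\vartheta-1)^+$ and $\vartheta^-$. The velocity drops out, and the standard Moser iteration gives
\begin{equation}\label{maxp}
\|\vartheta(t)-\tfrac12\|_{L^\infty}\le\tfrac12+Ce^{-ct}\|\theta_0\|\quad\text{for }t\ge1,
\end{equation}
with $C,c>0$ depending on $D$ and $\sigma$. If $R\le\sigma$, it follows from \eqref{en1} and \eqref{maxp} that
\begin{equation}\label{absorb}
|\theta|\le2,\qquad\|u(t)\|\le C(D)\,\ep^{-1}\qquad\text{for }t\ge t_0,
\end{equation}
where $t_0$ depends only on the parameters and on a bound for $\|(u_0,\theta_0)\|$. The \emph{Nusselt number} of a weak solution is
\[
\Nus=1+\limsup_{T\to\infty}\frac\sigma{|D|T}\int_0^T(w,\theta)\D t=1+\limsup_{T\to\infty}\frac1{|D|T}\int_0^T\|\nabla\theta\|^2\D t.
\]

\subsection{Stability thresholds}

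Solutions $e^{\lambda t/\sigma}(u/\sigma,\theta)$ of the linearized system satisfy \eqref{bc} and
\begin{equation}\label{eig}
\ep\frac\lambda\sigma u+e_3\times u+\nabla p=\ep\Delta u+R\theta e_3,\qquad\Div u=0,\qquad\lambda\theta=\Delta\theta+w.
\end{equation}

\begin{Definition}[\bf Thresholds]
The \emph{linear threshold} $\Ra_L$ is the infimum of those $\Ra>0$ for which \eqref{eig} has an eigenvalue with $\re\lambda\ge0$. The rest state is \emph{globally stable} if for every $M$ there are $C,c>0$ such that
\[
\|(u,\theta)(t)\|\le Ce^{-ct}\|(u_0,\theta_0)\|
\]
for all weak solutions with $\|(u_0,\theta_0)\|\le M$. The \emph{global threshold} $\Ra_G$ is the infimum of those $\Ra>0$ for which global stability fails.
\end{Definition}

Weak solutions with data $\alpha(u_0,\theta_0)$, divided by $\alpha$, converge weakly as $\alpha\to0$ to the solution of the linearized system. Thus global stability forces all eigenmodes to decay, and
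\begin{equation}\label{GL}
\Ra_G\le\Ra_L.
\end{equation}

\section{Main results}\label{s:main}

We introduce three numbers that depend only on $D$:
\begin{itemize}
\item $R_-$, the infimum of those $R>0$ for which \eqref{target} has an eigenvalue with $\re\lambda\ge0$;
\item $R_+$, defined in the same way with $\re\lambda>0$;
\item $R_E$, the largest constant such that $R_E\re\fa(\psi,\psi)\le\|\nabla\psi\|^2$ for all $\psi\in H$.
\end{itemize}
The weak form of \eqref{target} is $\lambda(\theta,\psi)+(\nabla\theta,\nabla\psi)=R\fa(\theta,\psi)$. Together with \eqref{formb}, this shows $0<R_E\le R_-\le R_+$.

Throughout the paper, $\sigma_0>0$ is fixed, and the Prandtl number $\sigma\ge\sigma_0$ may depend on $\ep$ in any way.

\begin{Theorem}[\bf Onset of wall modes]\label{T1}
For every $D$, we have $R_+<\infty$ and
\[
R_-\le\liminf_{\ep\to0}\ep\Ra_L\le\limsup_{\ep\to0}\ep\Ra_L\le R_+.
\]
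If $D=B(\rho)$ with $\rho$ large enough, then $R_-=R_+$, and
\[
\lim_{\rho\to\infty}\ \lim_{\ep\to0}\ \ep\Ra_L=\pi^2\sqrt{6\sqrt3}\approx31.82.
\]
For such $\rho$ and small $\ep$, the neutral modes at $\Ra=\Ra_L$ travel against the sense of rotation, and a branch of non--constant time periodic solutions of the OB system bifurcates from the rest state.
\end{Theorem}

\begin{Theorem}[\bf Global threshold]\label{T2}
There are $c,C>0$ depending only on $D$, and $\ep_0=\ep_0(D,\sigma_0)>0$, such that
\begin{equation}\label{T2a}
\frac c\ep\min\Big\{1,\frac\sigma{|\log\ep|^3}\Big\}\le\Ra_G\le\Ra_L\le\frac C\ep\qquad\text{for }\ep\le\ep_0.
\end{equation}
If $\sigma/|\log\ep|^3\to\infty$, then
\begin{equation}\label{T2b}
\liminf_{\ep\to0}\ep\Ra_G\ge R_E.
\end{equation}
For $D=B(\rho)$, we have $R_E\to\frac{3\sqrt3}2\pi^2\approx25.64$ as $\rho\to\infty$.
\end{Theorem}

In terms of the Taylor number ${\rm Ta}=\ep^{-2}$, we obtain $\Ra_G={\rm Ta}^{1/2+o(1)}$ for every fixed Prandtl number. In a wide cylinder with $\sigma\gg|\log\ep|^3$ and $\ep$ small, both thresholds lie between $25.6\,\ep^{-1}$ and $31.9\,\ep^{-1}$.

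\begin{Theorem}[\bf Heat transport]\label{T3}
There are $c,C,\ep_0$ as above with the following property. If $\ep\le\ep_0$ and
\begin{equation}\label{range}
\Ra\le c\min\Big\{\ep^{-4/3},\ \frac\sigma{\ep|\log\ep|^3}\Big\},
\end{equation}
then every weak solution satisfies
\begin{equation}\label{T3a}
\Nus-1\le C\ep\Ra.
\end{equation}
If $\ep\to0$ with $R=\ep\Ra$ bounded and $\sigma/|\log\ep|^3\to\infty$, then, uniformly over all weak solutions,
\begin{equation}\label{T3b}
\Nus-1=\frac R{|D|}\limsup_{T\to\infty}\frac1T\int_0^T\fa(\theta,\theta)\D t+o(1)\ \le\ \frac{|\partial D|}{4\pi|D|}\,R+o(1).
\end{equation}
\end{Theorem}

For $\Ra\sim\ep^{-1}$, the classical estimate $\Nus\aleq\Ra^{1/2}$ diverges like $\ep^{-1/2}$, whereas \eqref{T3b} stays bounded. Formula \eqref{T3b} says that the convective flux is determined by the trace of the temperature on the side wall.

\section{Uniform bounds}\label{s:bounds}

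In this section, $\ep$ is small and the constants in $\aleq$ depend only on $D$, unless stated otherwise.

\subsection{Regularization}

We extend $u\in\cV$ by zero to $\R^2\times(0,1)$. We extend $\psi\in H$ by a fixed reflection and cut--off in the variable $x_h$; this operator is bounded in $L^2$, $L^\infty$ and $W^{1,2}$. Next, we extend $u_h$ evenly and $w,\psi$ oddly to $2$--periodic functions of $z$. By \eqref{bc}, an extended weak solution satisfies \eqref{mom}, \eqref{heat} in the sense of distributions in $D\times\R$. We write $\omega=\Curl u$ and $\zeta=\omega_3$.

Let $g^\delta=\varrho_\delta*g$, where $\varrho_\delta$ is a standard radial mollifier supported in the ball of radius $\delta$ in $\R^3$. Let $d(x)={\rm dist}(x_h,\R^2\setminus D)$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|u/d\|_{L^2(\Omega)}\aleq\|\nabla u\|,\qquad\|u^\delta\|_{L^2(\{d\le6\delta\})}\aleq\delta\|\nabla u\|.
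\end{equation}
As in Constantin, E and Titi \cite{CET}, commutators are estimated through increments:
\[
\big((fg)^\delta-f^\delta g^\delta\big)(x)=\frac12\iint\varrho_\delta(x-y)\varrho_\delta(x-y')\big(f(y)-f(y')\big)\big(g(y)-g(y')\big)\D y\D y'.
\]
Differentiating the kernels and using $\|u(\cdot+h)-u\|\le|h|\|\nabla u\|$, we get
\begin{equation}\label{comm}
\big\|\nabla^2\big((u\otimes u)^\delta-u^\delta\otimes u^\delta\big)\big\|_{L^1}\aleq\|\nabla u\|^2,\qquad\big\|\nabla\big((\theta u)^\delta-\theta^\delta u^\delta\big)\big\|\aleq\|\theta\|_{L^\infty}\|\nabla u\|.
\end{equation}

Fix a smooth cut--off $\chi=\chi_0(d/r)$ with values in $[0,1]$, equal to $0$ for $d\le5r$ and to $1$ for $d\ge6r$. Set
\[
[\psi]=\|\psi\|_{L^2(\Gamma)}+r^{1/2}\|\nabla\psi\|,\qquad\mathcal W=w^r+\ep\int_0^z\Delta\zeta^r\D z'.
\]
The quantity $\mathcal W$ is the part of the vertical velocity that is not caused by viscosity.

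\begin{Lemma}\label{L:lin}
For all $u\in\cV$ and $\psi\in H$,
\[
\big|(w,\psi)-(\mathcal W,\chi\psi^r)\big|\aleq\ep^{1/2}\|\nabla u\|\,[\psi].
\]
\end{Lemma}

\begin{proof}
Integration along the normals to $\partial D$ shows that the $L^2$ norm of $\psi^r$ over $\{{\rm dist}(x_h,\partial D)\le6r\}$ is $\aleq r^{1/2}[\psi]$. Therefore
\begin{equation}\label{chipsi}
\|\nabla(\chi\psi^r)\|\aleq r^{-1/2}[\psi],\qquad\|\nabla^2(\chi\psi^r)\|\aleq r^{-3/2}[\psi].
\end{equation}
Taking scalar products on $\R^2\times(0,1)$, we obtain from Plancherel's theorem and from \eqref{hardy}
\[
|(w,\psi)-(w^r,\psi^r)|\aleq r^2\|\nabla u\|\|\nabla\psi\|,\qquad|(w^r,(1-\chi)\psi^r)|\aleq r^{3/2}\|\nabla u\|[\psi].
\]
As $\zeta^r$ is even in $z$, we have $\mathcal W-w^r=\ep\partial_z\zeta^r+\ep\Delta_h\int_0^z\zeta^r$. Integrating by parts and using \eqref{chipsi}, we get $|(\mathcal W-w^r,\chi\psi^r)|\aleq\ep r^{-3/2}\|\nabla u\|[\psi]$. Since $r^{3/2}=\ep^{1/2}$, the lemma follows.
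\end{proof}

\subsection{Particle paths and vortex lines}

Let $(u,\theta)$ be a weak solution with $R\le\sigma$. Fix $t_0+1\le t_1<t_2$, with $t_0$ from \eqref{absorb}, and put
\[
I=[t_1,t_2+2],\qquad\cA(t)=\|\nabla u\|+\frac{1+R}{\sigma r}\|\nabla\theta\|,\qquad\cK=\int_I\cA^2\D t.
\]

We first modify the velocity so that it transports the vortex lines in spite of viscosity and buoyancy. Let $\kappa\in C_c^\infty(-7,7)$ be even, with $\kappa=1$ on $[-5,5]$. For $r\le\delta\le1$, define
\[
G=\ep\Delta u+\frac R\sigma\theta e_3,\qquad V_\delta=\Curl\Big(\kappa(z)\int_0^zG^\delta\D z'\Big),\qquad v_\delta=u^\delta+V_\delta,\qquad b_\delta=e_3+\ep\omega^\delta,
\]
where $V_\delta$ is extended from $|z|\le7$ with period $14$. Norms of periodic functions are taken over $\R^2\times(-7,7)$.

The fields $v_\delta,b_\delta$ are solenoidal, smooth in $x$ and continuous in $t$. The horizontal part of $v_\delta$ is even in $z$ and its vertical part is odd. For $|z|\le5$, the vertical part of $v_r$ equals $\mathcal W$. Since $\ep\le\delta^3$, we have, for each fixed $k\ge0$,
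\begin{equation}\label{vb}
\|\nabla^{k+1}u^\delta\|+\delta^{-1}\|\nabla^kV_\delta\|\aleq\delta^{-k}\cA,\qquad\|v_\delta\|\aleq\cA,\qquad\|v_\delta-v_r\|+\|v_\delta\|_{L^2(\{d\le6\delta\})}\aleq\delta\cA.
\end{equation}
Moreover, \eqref{absorb} yields the rough bound
\begin{equation}\label{rough}
|v_\delta|+|\nabla v_\delta|+|b_\delta|+|\nabla b_\delta|\aleq\ep^{-2}\qquad\text{for }t\ge t_0.
\end{equation}

In the region $\mathcal U=\{d>\delta,\ |z|<5\}$, the regularized vorticity equation reads
\[
\ep\partial_t\omega^\delta+\ep\Curl\Div(u\otimes u)^\delta=\partial_zu^\delta+\Curl G^\delta=\partial_zv_\delta.
\]
Thus $b_\delta$ is Lipschitz in time there, and the Lie bracket
\begin{align*}
f&:=\partial_tb_\delta+v_\delta\cdot\nabla b_\delta-b_\delta\cdot\nabla v_\delta\\
&=-\ep\Curl\Div\big((u\otimes u)^\delta-u^\delta\otimes u^\delta\big)+\ep\big(V_\delta\cdot\nabla\omega^\delta-\omega^\delta\cdot\nabla V_\delta\big)
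\end{align*}
satisfies, by \eqref{comm} and \eqref{vb},
\begin{equation}\label{bracket}
\|f(t)\|_{L^1(\mathcal U)}\aleq\ep\cA^2(t).
\end{equation}

Write $q=(t,x)$. Let $\Phi_\tau$ be the space--time flow of $(1,v_\delta)$ and $\Psi_a$ the flow of $(0,b_\delta)$. Both preserve Lebesgue measure, and we use this fact without further mention. For points with the same time coordinate, we use the truncated metric $|q-q'|_\delta=\min\{|q-q'|,\delta\}$.

Put $g^\sharp(x)=\sup_{|y-x|\le\delta}|g(y)|$. Sobolev's inequality on balls gives $\|g^\sharp\|\aleq\sum_{k\le2}\delta^k\|\nabla^kg\|$. Hence the functions
\[
A_1=(\nabla v_\delta)^\sharp+|v_\delta|+\delta^{-1}|v_\delta|1_{\{d\le5\delta\}},\qquad A_2=(\nabla b_\delta)^\sharp+\delta^{-1}|b_\delta-e_3|
\]
satisfy
\begin{equation}\label{A12}
\|A_1\|\aleq\cA,\qquad\|A_2\|\aleq\ep\delta^{-1}\cA.
\end{equation}
Let $\alpha_\tau(q)=\int_0^\tau A_1(\Phi_{\tau'}q)\D\tau'$ and $\beta_a(q)=|\int_0^aA_2(\Psi_{a'}q)\D a'|$. Gr\"onwall's lemma, applied as long as two trajectories are within distance $\delta$ of each other, gives
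\begin{equation}\label{lip}
|\Phi_\tau q-\Phi_\tau q'|_\delta\le e^{\alpha_\tau(q)}|q-q'|_\delta,\qquad|\Psi_aq-\Psi_aq'|_\delta\le e^{\beta_a(q)}|q-q'|_\delta.
\end{equation}
Finally, set
\[
S_\delta=[t_1,t_2]\times\{d\ge5\delta,\ |z|\le1\}.
\]

The next lemma says that the two flows almost commute. Estimating flows outside small exceptional sets goes back to Crippa and De Lellis \cite{CDL}. For the commutation of flows of Sobolev fields, see Colombo and Tione \cite{CT} and Bianchini and Talamini \cite{BT}.

\begin{Lemma}\label{L:comm}
Let $\ep\le\tau\le1$, $\ell=\ep/\tau$, $\delta=\max\{\ell,r\}$ and $|a|\le2$. Then
\[
\int_{S_\delta}\min\big\{|\Psi_a\Phi_\tau q-\Phi_\tau\Psi_aq|,\ \ell\big\}^2\D q\aleq\ep^2L^2\cK.
\]
\end{Lemma}

\begin{proof}
Choose an integer $J\aleq L$ with $2^{-J}\le\ep^3$. For $0\le j\le J$, put
\[
\tau_j=2^{j-J}\tau,\qquad a_j=2^{j-J}a,\qquad\cH_j(q)=|\Psi_{a_j}\Phi_{\tau_j}q-\Phi_{\tau_j}\Psi_{a_j}q|_\delta.
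\]
To keep track of the position, we use
\[
h(x)=\min\big\{\delta^{-1}\min\{d,5\delta\}-1,\ 5-|z|\big\}.
\]
This function is $\delta^{-1}$--Lipschitz, equals $4$ on $S_\delta$, and $\{h>0\}=\mathcal U$. Its rate of change is at most $A_1$ along $\Phi$, and at most $1+A_2$ along $\Psi$.

\medskip\noindent$\bullet$ \emph{The smallest scale.} Suppose $h(q)\ge1$, and let $\gamma(\tau',a')$ be the spatial position of $\Psi_{a'}\Phi_{\tau'}q$. By \eqref{rough}, it stays in $\mathcal U$ for $0\le\tau'\le\tau_0$ and $|a'|\le|a_0|$. The defect $E=\partial_{\tau'}\gamma-v_\delta(t+\tau',\gamma)$ vanishes for $a'=0$ and solves $\partial_{a'}E=E\cdot\nabla b_\delta+f$. The curve $\gamma(\cdot,a_0)$ starts at $\Psi_{a_0}q$ and follows $v_\delta$ with the error $E$. Two applications of Gr\"onwall's lemma, together with \eqref{rough}, give
\begin{equation}\label{base}
\cH_0(q)\aleq g_0(q):=\Big|\int_0^{\tau_0}\!\!\int_0^{a_0}\big(|f|1_{\mathcal U}\big)(\Psi_{a'}\Phi_{\tau'}q)\D a'\D\tau'\Big|.
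\end{equation}

\medskip\noindent$\bullet$ \emph{Doubling.} Write $\Phi=\Phi_{\tau_j}$, $\Psi=\Psi_{a_j}$. Let $\mu_j(q)$ be the sum of $(\alpha_{\tau_j}+\beta_{a_j})(Wq)$ over the $15$ words $W$ of length at most three in $\Phi,\Psi$. Exchange the letters one pair at a time,
\[
\Psi\Psi\Phi\Phi\to\Psi\Phi\Psi\Phi\to\Phi\Psi\Psi\Phi\to\Phi\Psi\Phi\Psi\to\Phi\Phi\Psi\Psi,
\]
and apply \eqref{lip} to the letters on the left of the exchanged pair. Calling $\Phi q$, $\Psi\Phi q$, $q$, $\Psi q$ the \emph{children} of $q$, we get
\begin{equation}\label{double}
\cH_{j+1}(q)\le e^{\mu_j(q)}\sum_{q'\text{ child of }q}\cH_j(q'),\qquad h(q')\ge h(q)-\mu_j(q)-|a_j|\ \text{ for each child }q'.
\end{equation}

\medskip\noindent$\bullet$ \emph{Summation.} Starting from $q\in S_\delta$ at level $J$, we obtain a tree with $4^{J-j}$ nodes at level $j$. Each node is the image of $q$ under a measure preserving map, and all times involved lie in $I$. Let $\mathcal E(q)$ be the sum of $\mu_j^2(q')$ over all $j<J$ and all nodes $q'$ of level $j+1$. By \eqref{A12} and $\ep/\delta\le\tau$,
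\[
\int_{S_\delta}\mathcal E\D q\aleq\sum_{j<J}4^{J-j}\big(\tau_j^2+a_j^2\tau^2\big)\cK\aleq J\tau^2\cK.
\]
So the set $\{\mathcal E>1/J\}$ has measure $\aleq J^2\tau^2\cK$.

Outside this set, the Cauchy--Schwarz inequality shows that the sum of the $\mu_j$ along any branch is at most $1$. Since $\sum_{j<J}|a_j|\le2$, every node of level $0$ satisfies $h\ge1$. By \eqref{base} and \eqref{double}, $\cH_J(q)\aleq g(q)$, where $g(q)$ is the sum of $g_0$ over the $4^J$ nodes of level $0$. By \eqref{bracket}, $\int_{S_\delta}g\aleq4^J\tau_0|a_0|\,\ep\cK\aleq\tau\ep\cK$. Hence
\[
\int_{S_\delta}\min\{\cH_J,\ell\}^2\D q\aleq\ell^2J^2\tau^2\cK+\ell\tau\ep\cK\aleq\ep^2L^2\cK.
\]
As $\ell\le\delta$, this is the assertion.
\end{proof}

Now let $\widehat\Phi_\tau$ be the space--time flow of $(1,v_r)$, and let $\xi_\tau(q)=z(\widehat\Phi_\tau q)-z(q)$ be the corresponding vertical displacement.

\begin{Lemma}\label{L:disp}
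For $0<\tau\le1$,
\[
X(\tau):=\big\|\min\{|\xi_\tau|,\ep/\tau\}\big\|_{L^2(S_r)}\aleq\min\{\tau,\ep L\}\,\cK^{1/2}.
\]
\end{Lemma}

\begin{proof}
The bound by $\tau\cK^{1/2}$ follows from $\|v_r\|\aleq\cA$. We may therefore assume $\tau\ge\ep$. Take $\ell,\delta$ as in Lemma \ref{L:comm}, and let $\xi(q)=z(\Phi_\tau q)-z(q)$.

Call a function $g$ \emph{small} on a set if $\int\min\{|g|,\ell\}^2\aleq\ep^2L^2\cK$ there. Smallness is preserved by sums, and by arbitrary changes on sets of measure $\aleq\tau^2\cK$. By \eqref{A12}, the set $\{\alpha_\tau>1\}$ and its vertical translates are of this kind.

If $\delta=r$, then $\xi_\tau=\xi$ and $S_r=S_\delta$. Otherwise $\tau\delta=\ep$, and
\begin{align*}
|\widehat\Phi_\tau q-\Phi_\tau q|_\delta&\le e^{\alpha_\tau(q)}\int_0^\tau|v_r-v_\delta|(\widehat\Phi_{\tau'}q)\D\tau',\\
\min\{|\xi(q)|,\delta\}&\le\int_0^\tau\big(|v_\delta|1_{\{d\le6\delta\}}\big)(\Phi_{\tau'}q)\D\tau'\qquad\text{if }d(q)\le5\delta.
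\end{align*}
By \eqref{vb}, both integrals have $L^2$ norm $\aleq\ep\cK^{1/2}$. In either case, it remains to show that $\xi$ is small on $S_\delta$.

For $|a|\le2$, the function $g_a(q)=|\Psi_aq-(q+ae_3)|$ has $L^2$ norm $\aleq\ep\cK^{1/2}$, because $b_\delta-e_3=\ep\omega^\delta$. Comparing vertical coordinates and using \eqref{lip}, we find
\begin{align*}
|\xi(q)-\xi(\Psi_aq)|&\le|\Psi_a\Phi_\tau q-\Phi_\tau\Psi_aq|+g_a(q)+g_a(\Phi_\tau q),\\
\min\{|\xi(\Psi_aq)-\xi(q+ae_3)|,\delta\}&\le\big(1+e^{\alpha_\tau(q+ae_3)}\big)g_a(q).
\end{align*}
By Lemma \ref{L:comm}, $\xi(q)-\xi(q+ae_3)$ is small on $S_\delta$, uniformly in $a$.

Finally, $\xi$ is odd in $z$. So $2|\xi(z)|\le|\xi(z)-\xi(z')|+|\xi(z)-\xi(-z')|$ for fixed $(t,x_h)$. Averaging over $|z'|\le1$, we get, for $q\in S_\delta$,
\[
\min\{|\xi(q)|,\ell\}^2\aleq\int_{-2}^2\min\{|\xi(q)-\xi(q+ae_3)|,\ell\}^2\D a.
\]
Thus $\xi$ is small on $S_\delta$.
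\end{proof}

\subsection{A nonlinear Taylor--Proudman inequality}

Let $(\psi_i)_{i\ge1}$ be the real orthonormal basis of $L^2(\Omega)$ formed by the products of Neumann eigenfunctions of $D$ with $\sqrt2\sin mz$. Let $\Pi_N$ be the projection onto the first $N$ elements, with $\Pi_0=0$. It is orthogonal both in $L^2$ and in $H$. By \eqref{heat} and \eqref{absorb}, the coefficients $c_i=(\theta,\psi_i)$ are Lipschitz for $t\ge t_0$, and
\begin{equation}\label{ci}
|c_i|\aleq1,\qquad|c_i'|\le C_i\,\cA.
\end{equation}

\begin{Proposition}\label{P:TP}
Let $\psi=\theta-\Pi_N\theta$, $N\ge0$. Let $\eta=\eta(t)$ be Lipschitz, supported in $[t_1,t_2]$, with $0\le\eta\le1$. Then
\[
\Big|\int\eta\,(w,\psi)\D t\Big|\le C(\ep\cK)^{1/2}\Big(\int_I[\psi]^2\D t\Big)^{1/2}+C_N\,\ep L^3\Big(\cK+\int|\eta'|^2\|\theta\|^2\D t\Big),
\]
where $C=C(D)$ and $C_N=C(D,N)$.
\end{Proposition}

\begin{proof}
Put $\varphi=\eta\chi\psi^r1_{\{0<z<1\}}$. By Lemma \ref{L:lin}, it suffices to estimate $\int\varphi\mathcal W\D q$.

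Since $\psi^r$ vanishes for $z=0,1$, the function $\varphi$ is Lipschitz. It is supported in $S_r$, and $|\varphi|+r|\nabla\varphi|\le C_N$. For $d>r$,
\[
(\partial_t+u^r\cdot\nabla)\theta^r=\sigma^{-1}\Delta\theta^r+w^r-\Div\big((\theta u)^r-\theta^ru^r\big),
\]
and the right--hand side has $L^2$ norm $\aleq\cA$ by \eqref{comm}. The contribution of $\Pi_N\theta$ is controlled by \eqref{ci}, that of $u^r\cdot\nabla\chi$ by \eqref{hardy}, and that of $V_r\cdot\nabla\varphi$ by \eqref{vb}. Consequently, the space--time $L^2$ norm $M$ of $(\partial_t+v_r\cdot\nabla)\varphi$ satisfies
\[
M^2\le C_N\Big(\cK+\int|\eta'|^2\|\theta\|^2\D t\Big),\qquad\|\varphi\circ\widehat\Phi_\tau-\varphi\|_{L^2_{t,x}}\le\tau M.
\]

Let $T_\ell(y)=\max\{-\ell,\min\{y,\ell\}\}$, and set
\[
\mathcal J(\tau)=\frac1\tau\int\varphi\,T_{\ep/\tau}(\xi_\tau)\D q.
\]
By dominated convergence, $\mathcal J(\tau)\to\int\varphi\mathcal W\D q$ as $\tau\to0$. Fix $\tau\le\frac12$, and write $\ell=\ep/\tau$ and $\xi'=\xi_\tau\circ\widehat\Phi_\tau=\xi_{2\tau}-\xi_\tau$. A change of variables gives
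\[
2\tau\big(\mathcal J(\tau)-\mathcal J(2\tau)\big)=\int\varphi\big[T_\ell(\xi_\tau)+T_\ell(\xi')-T_{\ell/2}(\xi_{2\tau})\big]\D q+\int\big(\varphi\circ\widehat\Phi_\tau-\varphi\big)T_\ell(\xi')\D q.
\]
Let $\widetilde X=X(\tau)+X(2\tau)$. The square bracket is bounded by $3\ell$. It vanishes unless $|\xi_\tau|>\ell/2$ or $|\xi_{2\tau}|>\ell/2$, and this occurs on a subset of $S_r$ of measure $\aleq\widetilde X^2/\ell^2$. The second integrand is supported in $S_r\cup\widehat\Phi_\tau^{-1}S_r$. On both sets, $T_\ell(\xi')$ has $L^2$ norm $\aleq\widetilde X$, by the two expressions for $\xi'$. Therefore
\[
|\mathcal J(\tau)-\mathcal J(2\tau)|\le C_N\big(\ep^{-1}\widetilde X^2+M\widetilde X\big).
\]
We sum over $\tau=2^{-j}$, $j\ge1$. There are $O(L)$ terms with $\tau\ge\ep$, and the remaining ones decrease geometrically. Lemma \ref{L:disp} yields
\[
\Big|\int\varphi\mathcal W\D q-\mathcal J(1)\Big|\le C_N\big(\ep L^3\cK+\ep L^2M\cK^{1/2}\big).
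\]
Finally, $|\mathcal J(1)|\aleq\ep L\cK^{1/2}\big(\int_I\|\psi\|^2\big)^{1/2}$ and $\ep^{1/2}L\|\psi\|\aleq[\psi]$.
\end{proof}

\subsection{Energy estimates}\label{ss:energy}

Assume \eqref{range}, that is, $R\le c\min\{r^{-1},\sigma L^{-3}\}$, with $c\le1$ to be fixed. Let $t_2\ge t_1+2$. Take $\eta=1$ on $[t_1+1,t_2-1]$, decreasing linearly to zero at $t_1$ and $t_2$. Put
\[
Y=\int_{t_1}^{t_2}\|\nabla\theta\|^2\D t,\qquad\mathcal D=\|\nabla u\|^2+\|\nabla\theta\|^2.
\]
The symbol $\cR$ denotes any quantity such that
\[
|\cR|\le C_*\Big(\int_{t_1}^{t_1+1}\mathcal D\D t+\int_{t_2-1}^{t_2+2}\mathcal D\D t\Big),
\]
where $C_*$ may depend on all parameters, but not on the solution or on $t_1,t_2$. By \eqref{en1}, \eqref{en2} and \eqref{absorb}, $\cR$ is bounded uniformly in $t_1,t_2$.

Testing \eqref{en1} and \eqref{en2} with $\eta$, and using $(1+R)^2r\le2(R+r)$, we get
\begin{equation}\label{YK}
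Y=\sigma\int\eta\,(w,\theta)\D t+\cR,\qquad\sigma^2\ep\cK\le C(R+r)Y+\cR.
\end{equation}
Proposition \ref{P:TP} with $N=0$ and Young's inequality now give
\[
Y\le\frac14Y+C(R+r)\int_{t_1}^{t_2}\|\theta\|^2_{L^2(\Gamma)}\D t+C(R+r)\Big(r+\frac{L^3}\sigma\Big)Y+\cR.
\]
If $c$ and $\ep_0$ are small enough, the third term is at most $Y/4$. Hence
\begin{equation}\label{key}
Y\le C(R+r)\int_{t_1}^{t_2}\|\theta\|^2_{L^2(\Gamma)}\D t+\cR.
\end{equation}

We claim that
\begin{equation}\label{crit}
\text{an estimate }\ Y\le\cR\ \text{ implies global stability.}
\end{equation}
Indeed, by \eqref{YK} it gives $\int_{t_1}^{t_2}\mathcal D\le\cR$. So $\mathcal D$ is integrable. Letting $t_2\to\infty$, we obtain $\int_{t_1}^\infty\mathcal D\le C_*\int_{t_1}^{t_1+1}\mathcal D$ for all $t_1\ge t_0+1$. Thus $\int_t^\infty\mathcal D$ decays exponentially, and at $t=t_0+1$ it is bounded by a multiple of $\|(u_0,\theta_0)\|^2$ in view of \eqref{en1}, \eqref{en2}. The same two relations and Poincar\'e's inequality bound $\|(u,\theta)(t)\|^2$ by a multiple of $\int_{t-1}^t\mathcal D$. This proves \eqref{crit}.

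If $R$ is below a small constant depending on $D$, the trace inequality absorbs the wall integral in \eqref{key}. The rest state is then globally stable, and $\Nus=1$. This proves the lower bound in \eqref{T2a}. For larger $R$, we use $|\theta|\le2$, divide \eqref{key} by $t_2$, and let $t_2\to\infty$. This proves \eqref{T3a}.

\section{Asymptotic limit}\label{s:limit}

From now on, $R$ ranges over a bounded interval, and constants may depend on that interval and on $\sigma_0$. Since the trace operator $H\to L^2(\Gamma)$ is compact, there are numbers $\epsilon_N\to0$ such that
\begin{equation}\label{tail}
[\psi-\Pi_N\psi]\le(\epsilon_N+r^{1/2})\|\nabla\psi\|\qquad\text{for all }\psi\in H.
\end{equation}
It is therefore enough to resolve the wall layer for one smooth mode at a time.

\subsection{The Stewartson layer}

The leading profile below is the classical one \cite{Ste,HB,Vas}. We correct it so that incompressibility and the boundary conditions hold exactly.

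\begin{Lemma}\label{L:layer}
Let $\psi=\psi_m(x_h)\sqrt2\sin mz$ with $\psi_m\in C^\infty(\overline D)$. There are smooth $U^\pm\in\cV$, with $\partial_zU_h^\pm=0$ on the plates, and smooth $p^\pm$, such that
\begin{gather*}
\pm e_3\times U^\pm+\nabla p^\pm-\ep\Delta U^\pm=\psi e_3+\cF^\pm,\\
|\cF^\pm|\aleq re^{-cd/r}+\ep,\qquad|\nabla^kU^\pm|\aleq1+r^{-1-k}e^{-cd/r}\quad(k=0,1),\\
|(U_3^+,\theta)-\fa(\psi,\theta)|+|(\theta,U_3^-)-\fa(\theta,\psi)|\aleq r^{1/2}\|\nabla\theta\|\qquad\text{for all }\theta\in H.
\end{gather*}
The constants depend on $\psi$ and $D$.
\end{Lemma}

\begin{proof}
A reflection of the horizontal plane reverses the rotation and the orientation of $\partial D$, and so replaces $K_m$ by its adjoint. It thus suffices to treat the sign $+$. With $\nabla_h^\perp=(-\partial_2,\partial_1)$, take
\[
U^+=\sqrt2\,(\mathbf v\cos mz,\ W\sin mz),\quad p^+=\sqrt2\,P\cos mz,\quad\mathbf v=\nabla_h^\perp P+\nabla_hQ,\quad W=-\frac1m\Delta_hQ.
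\]
This field is solenoidal and satisfies the conditions on the plates. The horizontal and vertical amplitudes of $\cF^+$ are
\begin{equation}\label{res}
\nabla_h^\perp(Q-\ep\Delta_hP)-\ep\Delta_h\nabla_hQ+\ep m^2\mathbf v,\qquad-mP-\psi_m+\frac\ep m\Delta_h^2Q+\ep m^2W.
\end{equation}

The equation $F'''=mF$ has exactly one decaying solution on $[0,\infty)$ with $F(0)=1$ and $F'(0)=0$. It satisfies $F'''(0)=m$, $F^{(4)}=mF'$ and $F^{(6)}=m^2F$. Put $y=d/r$, $g=m^{-1}K_m\psi_m$, and
\[
P=-\frac{\psi_m}m+g(s)F(y)+rg_1(s)\,ye^{-y},\qquad Q=rg(s)F''(y)+\frac{r^2}2g_2(s)\,y^2e^{-y}.
\]
The layer terms are cut off at a fixed distance from $\partial D$, which causes exponentially small errors. On $\partial D$ we have
\begin{align*}
\mathbf v\cdot n&=-\partial_sP+\partial_nQ=m^{-1}\partial_s\psi_m-(\partial_s+m)g=0,\\
\mathbf v\cdot n^\perp&=\partial_nP+\partial_sQ=-m^{-1}\partial_n\psi_m-g_1+rg'F''(0),\\
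-mW&=g_2+mg\,\Delta_hd+rg''F''(0).
\end{align*}
We choose $g_1,g_2$ so that the last two expressions vanish. They are bounded with all derivatives, uniformly in $r$.

On the layer terms, $\Delta_h=r^{-2}\partial_y^2+O(r^{-1})$. The leading terms in $Q-\ep\Delta_hP$ therefore cancel. So do those in the second expression in \eqref{res}, because $F^{(6)}=m^2F$. The bounds on $\cF^+$ and $U^+$ follow. Finally, $W=-r^{-1}gF'(y)+O(e^{-cy})$ and $-\int_0^\infty F'=1$. Comparing $\theta_m$ with its trace along the normals, we obtain
\[
\int_DW\overline{\theta_m}\D x_h=\int_{\partial D}g\,\overline{\theta_m}\D s+O(r^{1/2})\|\theta_m\|_{W^{1,2}(D)}.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{layerb}
\|\cF^\pm\|\aleq r^{3/2},\qquad\|d\,\cF^\pm\|\aleq r^{5/2},\qquad d\,|U^\pm|+d^2|\nabla U^\pm|\aleq1.
\end{equation}

\subsection{Convergence of the heat flux}

Suppose $\sigma/L^3\to\infty$. Then \eqref{range} holds for small $\ep$, and we use the notation of Section \ref{ss:energy}. Fix $N$. Below, $o(1)$ refers to $\ep\to0$ and is uniform with respect to $R$, the solution, and $t_1,t_2$. By Proposition \ref{P:TP}, \eqref{YK} and \eqref{tail},
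\begin{equation}\label{high}
\sigma\Big|\int\eta\,(w,\theta-\Pi_N\theta)\D t\Big|\le\big(C\epsilon_N+o(1)\big)Y+\cR.
\end{equation}

For $i\le N$, let $U=U^-$ and $\cF=\cF^-$ be the fields that Lemma \ref{L:layer} associates with $\psi_i$. Then
\[
(w,\psi_i)=(e_3\times u,U)+\ep(\nabla u,\nabla U)-(u,\cF).
\]
Testing the momentum equation with $\eta c_iU$, we get
\[
\int\eta c_i(w,\psi_i)\D t=\int\Big[\frac R\sigma\eta c_i(\theta,U_3)+\ep(\eta c_i)'(u,U)+\ep\eta c_i(u\otimes u,\nabla U)-\eta c_i(u,\cF)\Big]\D t.
\]
By \eqref{hardy}, \eqref{ci} and \eqref{layerb}, the second and third terms contribute $O(\ep\cK)+\cR$. The last one contributes $O\big(r(\ep\cK Y)^{1/2}\big)$. We multiply by $\sigma$, sum over $i$, and use \eqref{YK} and Lemma \ref{L:layer}:
\[
\sigma\int\eta\,(w,\Pi_N\theta)\D t=R\int_{t_1}^{t_2}\fa(\theta,\Pi_N\theta)\D t+o(1)Y+\cR.
\]
Combine this with \eqref{high}, \eqref{YK} and $|\fa(\theta,\theta-\Pi_N\theta)|\le(C\epsilon_N+o(1))\|\nabla\theta\|^2$. Since $N$ is arbitrary, we conclude that
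\begin{equation}\label{flux}
\Big|Y-R\int_{t_1}^{t_2}\fa(\theta,\theta)\D t\Big|\le o(1)Y+\cR.
\end{equation}

If $R\le R'$ for some fixed $R'<R_E$, then \eqref{flux} gives $Y\le\cR$ for small $\ep$. By \eqref{crit}, this proves \eqref{T2b}.

Dividing \eqref{flux} by $t_2$, letting $t_2\to\infty$ and recalling \eqref{T3a}, we get the equality in \eqref{T3b}. Both $K_m$ and its adjoint annihilate constants, so $\fa(\theta,\theta)=\fa(\vartheta-\frac12,\vartheta-\frac12)$. The inequality in \eqref{T3b} now follows from \eqref{formb} and \eqref{maxp}. Theorem \ref{T3} is proved.

\subsection{Convergence of the spectrum}\label{ss:spec}

We return to arbitrary $\sigma\ge\sigma_0$. Suppose $u\in\cV$ is a weak solution of
\begin{equation}\label{SC}
\ep\mu u+e_3\times u+\nabla p-\ep\Delta u=\theta e_3+\cF,\qquad\mu\in\mathbb C,\quad\theta,\cF\in L^2.
\end{equation}
Extend $\cF$ in the same way as $u$. The vertical component of the curl of \eqref{SC} gives
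\[
\mathcal W=\int_0^z\big(\ep\mu\zeta-\partial_1\cF_2+\partial_2\cF_1\big)^r\D z'\qquad\text{for }d>r.
\]
Hence, by Lemma \ref{L:lin} and \eqref{chipsi},
\begin{equation}\label{linTP}
|(w,\psi)|\aleq\big(\ep^{1/2}\|\nabla u\|+r^{-1/2}\|\cF\|\big)[\psi]+\ep|\mu|\|\nabla u\|\|\psi\|\qquad\text{for all }\psi\in H.
\end{equation}

Fix $\mu_0>0$ with $2\mu_0\|u\|^2\le\|\nabla u\|^2$ on $\cV$. For $\re\mu>-\mu_0$, problem \eqref{SC} is coercive. Its solution with $\cF=0$ defines a form $\fa_{\ep,\mu}(\theta,\psi)=(w,\psi)$, which is holomorphic in $\mu$.

\begin{Lemma}\label{L:forms}
As $\ep\to0$, $\fa_{\ep,\mu}\to\fa$ in the norm of sesquilinear forms on $H$, uniformly for bounded $\mu$.
\end{Lemma}

\begin{proof}
For bounded $\mu$, the last term in \eqref{linTP} is dominated by the first. If $\cF=0$, then $\ep\|\nabla u\|^2\le2|(w,\theta)|$. Applying \eqref{linTP} to $\theta$ and then to $\psi$, we get $|\fa_{\ep,\mu}(\theta,\psi)|\aleq[\theta][\psi]$. By \eqref{formb} and \eqref{tail}, it remains to prove convergence for each fixed $\theta=\psi_i$, uniformly for $\|\nabla\psi\|\le1$.

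Let $U^+$ be the field associated with $\psi_i$. The difference $u-U^+$ solves \eqref{SC} with the right--hand side $-\cF^+-\ep\mu U^+$, which obeys the same bounds as $\cF^+$. The energy estimate, \eqref{hardy} and \eqref{layerb} give $\ep\|\nabla(u-U^+)\|\aleq r^{5/2}$. By \eqref{linTP}, $|(w-U_3^+,\psi)|\aleq r[\psi]$, and Lemma \ref{L:layer} completes the proof.
\end{proof}

Next we exclude instabilities of high frequency, such as growing inertial waves.

\begin{Lemma}\label{L:bdd}
The eigenvalues of \eqref{eig} with $\re\lambda\ge0$ are bounded uniformly for small $\ep$.
\end{Lemma}

\begin{proof}
If $\theta=0$ then $u=0$, so we may assume $\|\theta\|=1$. The energy identities are
\[
(w,\theta)=\lambda+\|\nabla\theta\|^2,\qquad\frac\ep\sigma\re\lambda\,\|u\|^2+\ep\|\nabla u\|^2=R\big(\re\lambda+\|\nabla\theta\|^2\big).
\]
So either $\ep\|u\|^2\le\sigma R$, or $\ep\|\nabla u\|^2\le R\|\nabla\theta\|^2$. Since $w\in H$, we may expand $\theta=(\lambda-\Delta)^{-1}w$ in the basis $(\psi_i)$, which gives $|\lambda|\le\|w\|$ and $|\lambda|\|\nabla\theta\|\le\|\nabla w\|$. In both cases $\ep|\lambda|^2\le R\max\{1,\sigma\}$, whence $\ep^{1/2}|\lambda|/\sigma\aleq1$.

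Let $Z=|\lambda|+\|\nabla\theta\|^2$. Then $Z\aleq|(w,\theta)|$ and $\ep\|\nabla u\|^2\le RZ$. Estimate \eqref{linTP} with $\mu=\lambda/\sigma$ gives $Z\aleq Z^{1/2}([\theta]+1)$. By the trace inequality
\begin{equation}\label{trace}
\|\psi\|^2_{L^2(\Gamma)}\aleq\|\psi\|\|\nabla\psi\|,\qquad\psi\in H,
\end{equation}
we have $[\theta]^2\aleq Z^{1/2}+rZ$. Hence $Z\aleq1$.
\end{proof}

We shall use the operator version of Rouch\'e's theorem, due to Gohberg and Sigal \cite{GoSi}. Let $\mathcal P$ be holomorphic near a closed disc, with values of the form identity plus compact, and invertible on the boundary circle. Then any family of the same kind that is sufficiently close to $\mathcal P$ in norm on the circle has the same number of zeros in the disc. Here a \emph{zero} is a point of non--invertibility, counted with algebraic multiplicity. At a simple zero, the kernel is one--dimensional and the inverse has a simple pole.

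For $\re\lambda>-\sigma_0\mu_0$, define $\mathcal P_\ep(\lambda,R):H\to H$ by
\[
(\nabla\mathcal P_\ep\theta,\nabla\psi)=(\nabla\theta,\nabla\psi)+\lambda(\theta,\psi)-R\,\fa_{\ep,\lambda/\sigma}(\theta,\psi),
\]
and define $\mathcal P_0$ in the same way with $\fa$. These operators are of the form identity plus compact. Their zeros are the eigenvalues of \eqref{eig} and \eqref{target}, respectively. The zeros of $\mathcal P_0$ are isolated, as it is invertible for large real $\lambda$ by \eqref{trace}. By Lemma \ref{L:forms}, $\mathcal P_\ep\to\mathcal P_0$ locally uniformly in $(\lambda,R)$, also for complex $R$.

If \eqref{target} has an eigenvalue with $\re\lambda>0$, then so does \eqref{eig} for small $\ep$. Hence $\limsup\ep\Ra_L\le R_+$. Conversely, suppose $\ep_k\to0$, $R_k\to R$, and $\lambda_k$ are eigenvalues of \eqref{eig} with $\re\lambda_k\ge0$. By Lemma \ref{L:bdd}, a subsequence converges, and its limit is a zero of $\mathcal P_0(\cdot,R)$. Hence $\liminf\ep\Ra_L\ge R_-$.

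\subsection{Instability of the target problem}

We show that $R_+<\infty$ for every $D$. Let $m=\pi$, $\gamma=R/m\to\infty$, and $\lambda+m^2=\gamma^2\nu$. Choose a Fourier mode $e^{iks}$ with $k>m$ on one component of $\partial D$, and set
\[
\nu_0=\Big(\frac{ik}{ik+m}\Big)^2.
\]
Both $\re\nu_0$ and $\im\nu_0$ are positive. For $\nu$ in a small disc around $\nu_0$, consider the Robin problem
\begin{equation}\label{robin}
(\gamma^2\nu-\Delta_h)\phi=g_1\ \text{ in }D,\qquad\gamma^{-1}\partial_n\phi-\phi=g_2\ \text{ on }\partial D.
\end{equation}
Its energy identity is
\[
\gamma^{-1}\|\nabla\phi\|^2+\gamma\nu\|\phi\|^2-\|\phi\|^2_{L^2(\partial D)}=\gamma^{-1}(g_1,\phi)+\int_{\partial D}g_2\overline\phi\D s=:Z.
\]
The imaginary part gives $\gamma\|\phi\|^2\aleq|Z|$. The real part and the inequality $\|\phi\|^2_{L^2(\partial D)}\le\frac1{2\gamma}\|\nabla\phi\|^2+C\gamma\|\phi\|^2$ then give $\|\phi\|^2_{L^2(\partial D)}\aleq|Z|$. So \eqref{robin} is uniquely solvable by the Fredholm alternative, and
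\begin{equation}\label{robinb}
\|\phi\|_{L^2(\partial D)}\aleq\gamma^{-3/2}\|g_1\|+\|g_2\|_{L^2(\partial D)}.
\end{equation}

Let $\mathcal G_\gamma(\nu)g_2$ be the trace of the solution with $g_1=0$. For smooth $g_2$, the function $(\sqrt\nu-1)^{-1}g_2(s)e^{-\gamma\sqrt\nu\,d}$, cut off away from $\partial D$, solves \eqref{robin} with $\|g_1\|=O(\gamma^{1/2})$. By \eqref{robinb}, $\mathcal G_\gamma(\nu)\to(\sqrt\nu-1)^{-1}$ strongly on $L^2(\partial D)$, uniformly in $\nu$.

Since $K_m=1-m(\partial_s+m)^{-1}$, each zero of $1+m\,\mathcal G_\gamma(\nu)(\partial_s+m)^{-1}$ yields an eigenvalue of \eqref{target}. As $(\partial_s+m)^{-1}$ is compact, this family converges in norm to
\[
1+m(\sqrt\nu-1)^{-1}(\partial_s+m)^{-1},
\]
which has an isolated zero at $\nu_0$. By Rouch\'e's theorem, \eqref{target} has an eigenvalue $\lambda=\gamma^2(\nu_0+o(1))$. Its real part is positive for large $R$, so $R_+<\infty$.

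Together with Section \ref{ss:spec} and \eqref{GL}, this proves the first part of Theorem \ref{T1} and completes the proof of \eqref{T2a}.

\subsection{Circular containers}

Let $D=B(\rho)$, $\rho\ge1$. Problems \eqref{eig} and \eqref{target} decouple according to $m$ and the angular factor $e^{ij\phi}$. Put $k=j/\rho$. For $\re\lambda\ge-1$, let $\Lambda_\rho(k,m,\lambda)$ be the Dirichlet--to--Neumann eigenvalue of $\Delta_h-m^2-\lambda$ on this angular mode. Then \eqref{target} reduces to
\begin{equation}\label{disp}
\Lambda_\rho(k,m,\lambda)=\frac Rm\,\frac{ik}{ik+m}.
\end{equation}

Put $\beta=\sqrt{k^2+m^2+\lambda}$. The profile $e^{-\beta d}$, cut off near $d=\rho/2$, solves the radial equation up to an error $O(1/\rho)$ in $L^2$ with the weight $|x_h|/\rho$. The radial Dirichlet problem is uniformly coercive. So the exact solution differs from this profile by $O(1/\rho)$ in $W^{1,2}$ near the boundary, and then, by the equation, in $W^{2,2}$. Hence
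\begin{equation}\label{DtN}
\Lambda_\rho(k,m,\lambda)=\beta+O(1/\rho)\qquad\text{uniformly for bounded }k,m,\lambda.
\end{equation}

Inequality \eqref{trace} holds uniformly for $\rho\ge1$, and $\|\nabla\psi\|^2\ge(k^2+m^2)\|\psi\|^2$ on each mode. This has two consequences. First, $\Lambda_\rho(k,m,0)\gtrsim\sqrt{k^2+m^2}$. Second, by the energy identity for \eqref{target}, roots of \eqref{disp} with $\re\lambda\ge0$ satisfy $|\lambda|+k^2+m^2\aleq R^2$. Thus only bounded parameters matter below.

\medskip\noindent$\bullet$ \emph{The constant $R_E$.} By Dirichlet's principle and \eqref{DtN},
\[
R_E=\inf_{k\ne0,\,m}\frac{m(k^2+m^2)}{k^2}\Lambda_\rho(k,m,0)\ \longrightarrow\ \inf_{k\ne0,\,m}\frac{m(k^2+m^2)^{3/2}}{k^2}=\frac{3\sqrt3}2\pi^2
\]
as $\rho\to\infty$. The last infimum is attained at $m=\pi$, $k^2=2\pi^2$. Theorem \ref{T2} is proved.

\medskip\noindent$\bullet$ \emph{The constants $R_\pm$.} For $k\neq0$, the limit of \eqref{disp} has exactly one root, which is simple:
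\[
\lambda=\frac{R^2}{m^2}\,\frac{k^2(k^2-m^2)+2ik^3m}{(k^2+m^2)^2}-k^2-m^2.
\]
For $k=0$ there is no root with $\re\lambda\ge0$. With $y=k^2/m^2$, we have $\re\lambda\ge0$ if and only if
\[
y>1\qquad\text{and}\qquad R^2\ge m^4\frac{(1+y)^3}{y(y-1)}.
\]
As found in \cite{HB}, the right--hand side is minimal only at $m=\pi$ and $|k|=k_*:=\pi\sqrt{2+\sqrt3}$, where it equals $R_*^2:=6\sqrt3\,\pi^4$. At this point,
\begin{equation}\label{trans}
\re\frac{{\rm d}\lambda}{{\rm d}R}=\frac{2(k_*^2+\pi^2)}{R_*}>0,\qquad k\im\lambda>0.
\end{equation}
By \eqref{DtN}, compactness and Hurwitz's theorem, $R_\pm\to R_*$ as $\rho\to\infty$.

Now fix $\rho$ large. By compactness and continuity of the roots, at $R=R_-$ there is a root on the imaginary axis and none to its right. Every such neutral root has $m=\pi$ and $|k|$ close to $k_*$. It is simple, it is the only neutral root for its value of $k$, and both strict inequalities in \eqref{trans} persist. In particular, $R_+=R_-$.

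\medskip\noindent$\bullet$ \emph{Bifurcation.} For small $\ep$, problem \eqref{eig} at $\Ra=\Ra_L$ has a neutral eigenvalue, by Lemma \ref{L:bdd} and the same continuity argument. We apply Rouch\'e's theorem to $\mathcal P_\ep\to\mathcal P_0$ on each mode, and Cauchy's estimates in the variable $R$. It follows that the neutral eigenvalues of \eqref{eig} have all the properties just listed. They are algebraically simple within their mode, since the resolvent of \eqref{eig} is obtained from $\mathcal P_\ep^{-1}$ and the holomorphic solution operator of \eqref{SC}. As $j\im\lambda>0$, the waves $e^{ij\phi+\lambda t/\sigma}$ travel against the rotation.

Choose a neutral index $j>0$, and restrict the OB system to fields invariant under the rotation by $2\pi/j$. No multiple of $j$ other than $\pm j$ is neutral. The imaginary spectrum is therefore a single pair of simple non--zero eigenvalues, which cross the axis transversally. After reflection in $z$, the OB system is a semilinear parabolic equation with quadratic nonlinearity on the smooth domain $B(\rho)\times(\R/2\mathbb Z)$. Under these conditions, the Hopf theorem of Crandall and Rabinowitz \cite{CR} provides a branch of non--constant periodic solutions. This completes the proof of Theorem \ref{T1}.

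\section{Concluding remarks}

\begin{enumerate}
\item The insulating wall is essential for the law $\Ra\sim\ep^{-1}$. Suppose instead that $\theta=0$ on $\Gamma$, which corresponds to the linear wall temperature considered in \cite{FF}. The proof of \eqref{key} is unchanged, and the wall integral vanishes. By \eqref{crit}, the rest state is then globally stable in the whole range \eqref{range}.

\item We do not know whether the factor $|\log\ep|^3$ can be removed. Two logarithms come from Lemma \ref{L:comm} and one from the dyadic sum in Proposition \ref{P:TP}. Because of this factor, Theorem \ref{T3} reaches beyond the onset of convection only for $\sigma\gtrsim|\log\ep|^3$. Theorem \ref{T1} and the bounds \eqref{T2a} need no such condition.

\item We have identified the limit of the unstable spectrum and of the heat flux, but not of individual trajectories. Convergence to the full nonlinear model of \cite{Vas} would also require control of the depth averaged flow. No--slip plates and centrifugal buoyancy are not covered either.
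\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{BT} S.~Bianchini and L.~Talamini. Rough vector fields with vanishing Lie brackets. arXiv:2611.24175.

\bibitem{Chan} S.~Chandrasekhar. \emph{Hydrodynamic and Hydromagnetic Stability}. Clarendon Press, Oxford, 1961.

\bibitem{CT} M.~Colombo and R.~Tione. On the commutativity of flows of rough vector fields. arXiv:2011.08133.

\bibitem{Con} P.~Constantin. Transport in rotating fluids. \emph{Discrete Contin. Dyn. Syst.} 10, 2004. arXiv:math/0207220.

\bibitem{CET} P.~Constantin, W.~E, and E.~S.~Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165, 1994.

\bibitem{CHP} P.~Constantin, C.~Hallstrom, and V.~Putkaradze. Heat transport in rotating convection. \emph{Physica D} 125, 1999.

\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz. The Hopf bifurcation theorem in infinite dimensions. \emph{Arch. Rational Mech. Anal.} 67, 1977.

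\bibitem{CDL} G.~Crippa and C.~De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616, 2008.

\bibitem{DC} C.~R.~Doering and P.~Constantin. Variational bounds on energy dissipation in incompressible flows. III. Convection. \emph{Phys. Rev. E} 53, 1996.

\bibitem{ES} R.~E.~Ecke and O.~Shishkina. Turbulent rotating Rayleigh--B\'enard convection. \emph{Annu. Rev. Fluid Mech.} 55, 2023.

\bibitem{EZS} R.~E.~Ecke, X.~Zhang, and O.~Shishkina. Connecting wall modes and boundary zonal flows in rotating Rayleigh--B\'enard convection. arXiv:2106.07710.

\bibitem{FF} F.~Fanelli and E.~Feireisl. On the Rayleigh--B\'enard convection problem for rotating fluids. arXiv preprint, 2025.

\bibitem{FK} B.~Favier and E.~Knobloch. Robust wall states in rapidly rotating Rayleigh--B\'enard convection. \emph{J. Fluid Mech.} 895, 2020.

\bibitem{GS} G.~P.~Galdi and B.~Straughan. A nonlinear analysis of the stabilizing effect of rotation in the B\'enard problem. \emph{Proc. Roy. Soc. London A} 402, 1985.

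\bibitem{GoSi} I.~C.~Gohberg and E.~I.~Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.} 13, 1971.

\bibitem{Gold} H.~F.~Goldstein, E.~Knobloch, I.~Mercader, and M.~Net. Convection in a rotating cylinder. Part 1. \emph{J. Fluid Mech.} 248, 1993.

\bibitem{GW} I.~Grooms and J.~P.~Whitehead. Bounds on heat transport in rapidly rotating Rayleigh--B\'enard convection. \emph{Nonlinearity} 28, 2015.

\bibitem{HB} J.~Herrmann and F.~H.~Busse. Asymptotic theory of wall-attached convection in a rotating fluid layer. \emph{J. Fluid Mech.} 255, 1993.

\bibitem{Jos} D.~D.~Joseph. Nonlinear stability of the Boussinesq equations by the method of energy. \emph{Arch. Rational Mech. Anal.} 22, 1966.

\bibitem{KC} E.~Y.~Kuo and M.~C.~Cross. Traveling-wave wall states in rotating Rayleigh--B\'enard convection. \emph{Phys. Rev. E} 47, 1993.

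\bibitem{Ros} H.~T.~Rossby. A study of B\'enard convection with and without rotation. \emph{J. Fluid Mech.} 36, 1969.

\bibitem{Ste} K.~Stewartson. On almost rigid rotations. \emph{J. Fluid Mech.} 3, 1957.

\bibitem{Til} A.~Tilgner. Bounds for rotating Rayleigh--B\'enard convection at large Prandtl number. \emph{J. Fluid Mech.} 930, 2022.

\bibitem{Vas} G.~M.~Vasil, K.~J.~Burns, D.~Lecoanet, J.~S.~Oishi, B.~P.~Brown, and K.~Julien. Rapidly rotating wall-mode convection. arXiv:2409.20541.

\bibitem{Ver} G.~Veronis. Motions at subcritical values of the Rayleigh number in a rotating fluid. \emph{J. Fluid Mech.} 24, 1966.

\bibitem{ZES} F.~Zhong, R.~Ecke, and V.~Steinberg. Asymmetric modes and the transition to vortex structures in rotating Rayleigh--B\'enard convection. \emph{Phys. Rev. Lett.} 67, 1991.

\end{thebibliography}

\end{document}
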